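\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\tm}{\overline{X}_{n,k}}
\newcommand{\Pb}{\overline{\Phi}}

\begin{document}

\title{Finite-sample bounds for the trimmed mean\\ from Markov's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oliveira, Orenstein and Rico proved that the trimmed mean is a sub-Gaussian estimator of the mean of any distribution with finite variance. We give a half-page proof of this theorem, with smaller constants. It applies Markov's inequality to two products whose expectations are known exactly, and uses no conditioning, truncation or concentration theorem. Applying the resulting bound to simple functions of the data, we also recover their results on sharp constants, Gaussian tail approximation and adversarial contamination.
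\end{abstract}

\section{Introduction}

Suppose we want to estimate the mean $\mu$ of i.i.d.\ real random variables $X_1,\dots,X_n$ whose tails may be heavy. One of the oldest methods is to sort the sample as $X_{(1)}\leq\dots\leq X_{(n)}$, choose an integer $1\leq k<n/2$, and report the \emph{trimmed mean}
\[\tm:=\frac{1}{n-2k}\sum_{i=k+1}^{n-k}X_{(i)}.\]
Oliveira, Orenstein and Rico \cite{OOR} developed a finite-sample theory for this estimator. Its central result, \cite[Theorem 1.1.1]{OOR}, is that a finite variance suffices for Gaussian-type deviation bounds.

The purpose of this paper is to give a simpler proof of that result. The proof is in Section \ref{sec:main}, which can be read on its own. We then deduce the other theorems of \cite[Section 1]{OOR} from it. The results fall into three groups.
\begin{itemize}
\item[\S\ref{sub:sg}] The sub-Gaussian bound follows from Markov's inequality. Adding Bernstein's inequality gives the sharp constant and a choice of $k$ that serves many confidence levels.
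\item[\S\ref{sub:clt}] With a Cram\'er-type theorem for bounded sums in place of Bernstein's inequality, we get a Gaussian approximation of the tails with small relative error.
\item[\S\ref{sub:cont}] The optimal rate under heavy tails and contamination needs no further probabilistic tool.
\end{itemize}
Throughout, $\nu_p:=\Ex{|X_1-\mu|^p}^{1/p}$ and $\sigma:=\nu_2$.

\subsection{Sub-Gaussian properties}\label{sub:sg}

Our basic estimate holds for every trimming parameter and every moment order between $1$ and $2$.

\begin{theorem}[Proof in \S\ref{sub:proofmain}]\label{thm:main}
Let $1\leq k<n/2$ and $1\leq q\leq 2$, and assume $\nu_q<+\infty$. Then
\[\Pr{|\tm-\mu|>\frac{k}{n-2k}\left(\frac{10\,n}{k}\right)^{1/q}\nu_q}\leq 2e^{-k}.\]
\end{theorem}

The case $q=2$ is the sub-Gaussian property.

\begin{corollary}[Proof in \S\ref{sub:proofmain}]\label{cor:main}
Assume $\sigma<+\infty$. If $0<x\leq\sqrt{n/5-2}$ and $k=\lceil x^2/2\rceil$, then
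\[\Pr{|\tm-\mu|>\frac{(4+2\sqrt2\,x)\,\sigma}{\sqrt n}}\leq 2e^{-x^2/2}.\]
\end{corollary}

This contains \cite[Theorem 1.1.1]{OOR}. That theorem has the same $k$, the smaller range $x\leq\sqrt{n/(\sqrt2+1)^2-2}$, the larger factor $3\sqrt2+8+(4+4\sqrt2)x$, and the probability bound $4e^{-x^2/2}$.

The coefficient of $x$ cannot go below $1$ for any estimator \cite{Catoni}. The trimmed mean approaches this value when $k/n$ is small. To quantify this, whenever $0<\sigma<+\infty$ and $\nu_p\leq\kappa\sigma$ for some $p>2$, we put
\begin{equation}\label{eq:beta}
\beta:=\kappa\left(\frac kn\right)^{\frac{p-2}{2p}}\qquad\text{and}\qquad b:=\kappa\left(\frac kn\right)^{\frac{p-2}{4p-4}}.
\end{equation}
Since $\kappa\geq1$, we have $\sqrt{k/n}\leq\beta\leq b$ for $k\leq n$.

\begin{theorem}[Proof in \S\ref{sub:proofsharp}]\label{thm:sharp}
Assume $0<\sigma<+\infty$. Let $x>0$, $a\in(0,1)$ and $k=\lceil x^2/2\rceil$. The bound
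\[\Pr{|\tm-\mu|>\frac{(a\sqrt2+(1+a)x)\,\sigma}{\sqrt n}}\leq 4e^{-x^2/2}\]
holds in each of the following cases:
\begin{enumerate}
\item $(1+x)/\sqrt n$ is below a positive threshold determined by $a$ and the law of $X_1$;
\item $\nu_p\leq\kappa\sigma$ for some $p>2$, and $9\beta\leq a$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Proof in \S\ref{sub:proofsharp}]\label{thm:multiple}
Assume $0<\sigma<+\infty$, $\nu_p\leq\kappa\sigma$ for some $p>2$, and $13\beta\sqrt k\leq1$. Then
\[\Pr{|\tm-\mu|>\frac{(1+x)\,\sigma}{\sqrt n}}\leq 4e^{-x^2/2}\qquad\text{for all }0<x\leq\sqrt{2k}.\]
\end{theorem}

These contain Theorems 1.1.2 and 1.1.3 of \cite{OOR}, whose moment hypotheses imply $24b\leq a$ and $24\sqrt2\,b\sqrt k\leq1$, respectively. For fixed $\kappa$, Theorem \ref{thm:multiple} allows $k$ of order $n^{(p-2)/(2p-2)}$, compared with $n^{(p-2)/(3p-4)}$ there.

\subsection{Gaussian approximation of the tails}\label{sub:clt}

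Let $\Pb=1-\Phi$ be the standard Gaussian tail, and let
$\hat\sigma_{n,k}^2:=(n-2k)^{-1}\sum_{i=k+1}^{n-k}(X_{(i)}-\tm)^2$
be the variance of the retained points.

\begin{theorem}[Proof in Section \ref{sec:clt}]\label{thm:clt}
For some universal $C>0$, the following is true. Assume $0<\sigma<+\infty$, $\nu_p\leq\kappa\sigma$ for some $p>2$, $k\geq2$ and $\gamma:=k^{3/2}b\leq1/C$. Then, for all $x>0$, either sign, and $D\in\{\sigma,\hat\sigma_{n,k}\}$,
\[\left|\Pr{\pm\sqrt n\,(\tm-\mu)>xD}-\Pb(x)\right|\leq C\gamma\,\Pb(x)+4e^{-k}.\]
Moreover, $\Pr{\hat\sigma_{n,k}>(1+\gamma)\sigma}\leq e^{-k}$.
\end{theorem}

If $4e^{-k}\leq\delta\,\Pb(x)$, the relative error in each tail is at most $C\gamma+\delta$. This is \cite[Theorem 1.2.1]{OOR}, with the same $\gamma$, after a misprint is corrected: the two-sided probabilities in that statement must be divided by $2\Pb(x)$, not by $\Pb(x)$.

\subsection{Heavy tails and contamination}\label{sub:cont}

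Now let an adversary inspect the sample and change at most $\epsilon n$ of its points. Write $\overline{X^\epsilon}_{n,k}$ for the trimmed mean of the altered sample $X^\epsilon_1,\dots,X^\epsilon_n$.

\begin{theorem}[Proof in Section \ref{sec:cont}]\label{thm:cont}
Let $\epsilon\in(0,1/2)$ and $\alpha\in(0,1)$, and suppose that $k:=\lfloor\epsilon n\rfloor+\lceil\log(4/\alpha)\rceil<n/2$. With probability at least $1-\alpha$,
\[|\overline{X^\epsilon}_{n,k}-\mu|\leq\frac{1}{1-2k/n}\left(3\inf_{p\geq1}\nu_p\,\epsilon^{1-\frac1p}+20\inf_{1\leq q\leq2}\nu_q\left(\frac{\log(4/\alpha)}{n}\right)^{1-\frac1q}\right).\]
\end{theorem}

The hypothesis of \cite[Theorem 1.3.1]{OOR} implies $2k\leq dn$ for its parameter $d<1$. That theorem therefore follows, with $C(d)=20/(1-d)$. Matching lower bounds are in \cite{DLLO,Minsker}.

\subsection{The idea of the proof}

We center and rescale the sample to get $z_1,\dots,z_n$, and consider
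\[\prod_{i=1}^n(1+2z_i+5|z_i|^q)\qquad\text{and}\qquad\prod_{i=1}^n(1-2z_i+5|z_i|^q).\]
The linear terms have mean zero, so the two expectations are explicit and Markov's inequality bounds both products. The rest is deterministic. Multiplying the two bounds shows that at most $k$ of the $z_i$ lie outside $[-1,1]$, so trimming removes all of these. On the remaining points the factors dominate $e^{\pm2z_i}$, so the same two bounds control the trimmed sum.

Products of this kind are due to Catoni \cite{Catoni}, who used the factors $1\pm z+z^2/2$ to analyze an $M$-estimator tuned to a known variance. Versions with $|z|^q$ appear in \cite{CJLX,WR}. What we add is the observation that, with a larger coefficient on $|z|^q$, such a pair of inequalities already forces the \emph{trimmed mean} to be accurate. We have not seen this in the literature.

\subsection{Additional background}

\subsubsection{Conditioning on order statistics}
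The asymptotic law of the trimmed mean was found by Stigler \cite{Stigler}; for the finite-sample theory of mean estimation, see \cite{DLLO,LMsurvey}. The proof in \cite{OOR} passes to uniform variables by a quantile transform and conditions on two order statistics, which makes the retained points i.i.d. It then applies Bernstein's inequality conditionally. This requires bounds on the random mean, variance and range of the conditional law, and tail bounds for uniform order statistics.

\subsubsection{Comparison with a truncated mean}
The shortest earlier route we know goes back to Lugosi and Mendelson \cite{LM}. It was developed for the trimmed mean by Oliveira and Rico \cite{ORico} and Oliveira and Resende \cite{OResende}; see also \cite{Resende,ORT}, and \cite{KP} for winsorized means. For a single mean, it has five steps:
\begin{enumerate}
\item bound the number of points beyond a fixed level by a binomial tail estimate;
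\item compare the trimmed mean with the mean truncated at that level;
\item bound the bias of the truncated variables;
\item bound their variance;
\item apply Bernstein's inequality to them.
\end{enumerate}
Our proof keeps the observation behind step 2, that few large points means no large retained points. The other four steps are replaced by the computation of one expectation.

We do use truncation for the refinements, as is customary. Approximating a trimmed sum by a bounded i.i.d.\ sum in order to get Gaussian approximations is done, for instance, in \cite{Gribkova,Resende}.

\subsection{Organization}
Section \ref{sec:prelim} sets notation and quotes two classical theorems. Section \ref{sec:main} proves Theorem \ref{thm:main} and Corollary \ref{cor:main}. Sections \ref{sec:sharp}, \ref{sec:clt} and \ref{sec:cont} treat sharp constants, Gaussian approximation and contamination, in that order.

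\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For $z\in\R^n$ with increasing rearrangement $z_{(1)}\leq\dots\leq z_{(n)}$, the \emph{trimmed sum} is
$T_k(z):=\sum_{i=k+1}^{n-k}z_{(i)}$.
We always write $Y_i:=X_i-\mu$, so that $T_k(Y)=(n-2k)(\tm-\mu)$. The $L^p$ norm of a random variable is $\|\cdot\|_p$. Constants implied by $O(\cdot)$ are universal.

\subsection{Two results on bounded sums}
These are not used for Theorem \ref{thm:main}, Corollary \ref{cor:main} or Theorem \ref{thm:cont}. In both, $B_1,\dots,B_n$ are i.i.d.\ and centered, with $|B_i|\leq\Delta$ and $\sigma_B:=\|B_1\|_2$.

\begin{theorem}[Bernstein; {\cite[Theorem 2.10]{BLM}}]\label{thm:bernstein}
For all $x>0$,
\[\Pr{\Big|\sum_{i=1}^nB_i\Big|>x\sigma_B\sqrt n+\frac{\Delta x^2}{6}}\leq2e^{-x^2/2}.\]
\end{theorem}

\begin{theorem}[Cram\'er-type bound]\label{thm:cramer}
If $\sigma_B>0$, $y\in\R$ and $\theta:=(1+|y|^3)\Delta/(\sigma_B\sqrt n)\leq1$, then
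\[\Pr{\sum_{i=1}^nB_i\geq y\,\sigma_B\sqrt n}=(1+O(\theta))\,\Pb(y).\]
\end{theorem}
For $y\geq0$, this is the bounded case of \cite[Proposition 4.5]{CFS}. For $y<0$, it follows from the Berry--Esseen theorem, since $\Pb(y)\geq1/2$.

\section{The basic estimate}\label{sec:main}

\subsection{A deterministic lemma}
Fix $q\in[1,2]$ and let
\[f(z):=1+2z+5|z|^q.\]
For $|z|\leq1$, the exponential series gives $e^{2z}\leq1+2z+(e^2-3)z^2$, and so $f(z)\geq1+2z+5z^2\geq\max\{e^{2z},4/5\}$. For $z>1$, we have $f(z)\geq8$ and $f(-z)\geq4$. Thus
\begin{equation}\label{eq:f}
f\geq\tfrac45\ \text{ on }\R,\qquad f(z)\geq e^{2z}\ \text{ for }|z|\leq1,\qquad f(z)f(-z)\geq32\ \text{ for }|z|>1.
\end{equation}

\begin{lemma}\label{lem:det}
Let $1\leq k<n/2$, and suppose that $z\in\R^n$ satisfies
\begin{equation}\label{eq:products}
\prod_{i=1}^nf(z_i)\leq e^{3k/2}\qquad\text{and}\qquad\prod_{i=1}^nf(-z_i)\leq e^{3k/2}.
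\end{equation}
Then at most $k$ of the $z_i$ lie outside $[-1,1]$, and $|\sum_{i\in I}z_i|\leq k$ for any set $I$ of $n-2k$ indices on which $|z_i|\leq1$. In particular, $|T_k(z)|\leq k$.
\end{lemma}

\begin{proof}
Let $N$ be the number of $z_i$ outside $[-1,1]$. By \eqref{eq:f}, $f(z_i)f(-z_i)$ is at least $32$ for these points and at least $1$ for the others. Multiplying the inequalities in \eqref{eq:products} gives $32^N\leq e^{3k}$, so $N\leq k$. For $I$ as in the statement, \eqref{eq:f} and $5/4\leq e^{1/4}$ give
\[\exp\Big(\pm2\sum_{i\in I}z_i\Big)\leq\prod_{i\in I}f(\pm z_i)\leq\Big(\frac54\Big)^{2k}\prod_{i=1}^nf(\pm z_i)\leq e^{2k}.\]
Since $N\leq k$, the indices retained by $T_k$ form such a set $I$.
\end{proof}

\subsection{Proof of the sub-Gaussian bound}\label{sub:proofmain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\nu_q>0$. Put $s:=(10n/k)^{1/q}\nu_q$ and $z_i:=Y_i/s$. The $z_i$ are independent and centered, so
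\begin{equation}\label{eq:mean}
\Ex{\prod_{i=1}^nf(\pm z_i)}=\left(1+5\,\Ex{|z_1|^q}\right)^n=\Big(1+\frac{k}{2n}\Big)^n\leq e^{k/2}.
\end{equation}
By Markov's inequality, \eqref{eq:products} fails with probability at most $2e^{-k}$. When it holds, Lemma \ref{lem:det} gives $(n-2k)|\tm-\mu|=s\,|T_k(z)|\leq ks$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Here $x^2\leq2k\leq x^2+2\leq n/5$. Apply Theorem \ref{thm:main} with $q=2$, and note that
\[\frac{\sqrt{10nk}}{n-2k}\leq\frac{5\sqrt{10}}{4}\sqrt{\frac kn}\leq\frac{4\,(1+x/\sqrt2)}{\sqrt n}.\qedhere\]
\end{proof}

\begin{remark}
The law of the sample entered only through the upper bound in \eqref{eq:mean}. By successive conditioning, Theorem \ref{thm:main} thus holds for any sequence such that, given the past, $X_i$ has mean $\mu$ and $|X_i-\mu|^q$ has mean at most $\nu_q^q$.
\end{remark}

\section{Sharp constants}\label{sec:sharp}

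In this section $0<\sigma<+\infty$. We measure the tails as in \cite{OOR}, by
\[\rho(\xi):=\sigma^{-1}\sup\left\{\Ex{Y_1^2Z}^{1/2}\,:\,0\leq Z\leq1,\ \Ex{Z}\leq\xi\right\}.\]
This function is nondecreasing, and it tends to $0$ as $\xi\to0$ because $Y_1^2$ is integrable. If $\nu_p\leq\kappa\sigma$, H\"older's inequality gives $\rho(\xi)\leq\kappa\,\xi^{1/2-1/p}$, and hence
\begin{equation}\label{eq:rhobeta}
\rho(5k/n)\leq\sqrt5\,\beta.
\end{equation}

\subsection{Reduction to a bounded sum}
We split each observation into a bounded part and a remainder of small variance, and apply Theorem \ref{thm:main} to the remainder.

\begin{proposition}\label{prop:lin}
Let $1\leq k<n/5$. There are numbers $\tau,r\geq0$ with
\begin{equation}\label{eq:taur}
(5k/n)\,\tau^2+r^2\leq\sigma^2\rho(5k/n)^2,
\end{equation}
and centered i.i.d.\ variables $B_i$ with $|B_i|\leq2\tau$ and $\sigma-r\leq\|B_1\|_2\leq\sigma$, such that
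\[\Pr{\Big|T_k(Y)-\sum_{i=1}^nB_i\Big|>4k\tau+r\sqrt{10nk}}\leq2e^{-k}.\]
\end{proposition}

\begin{proof}
Choose $\tau\geq0$ with $\Pr{|Y_1|>\tau}\leq5k/n\leq\Pr{|Y_1|\geq\tau}$, and let $\phi(y):=\max\{-\tau,\min\{y,\tau\}\}$. Set
\[B_i:=\phi(Y_i)-\Ex{\phi(Y_1)},\qquad R_i:=Y_i-B_i,\qquad r:=\|R_1\|_2\leq\|(|Y_1|-\tau)_+\|_2.\]
The stated bounds on $B_i$ follow from $|\phi(y)|\leq\min\{\tau,|y|\}$ and the triangle inequality. Take $Z$ with $\mathbf 1_{\{|Y_1|>\tau\}}\leq Z\leq\mathbf 1_{\{|Y_1|\geq\tau\}}$ and $\Ex{Z}=5k/n$. Then $Y_1^2Z\geq\tau^2Z+(|Y_1|-\tau)_+^2$, and taking expectations gives \eqref{eq:taur}.

Both $B_i$ and $R_i$ are nondecreasing functions of $Y_i$, so $T_k(Y)=T_k(B)+T_k(R)$. The first term differs from $\sum_iB_i$ by at most $4k\tau$. By Theorem \ref{thm:main} with $q=2$, $|T_k(R)|\leq r\sqrt{10nk}$ with probability at least $1-2e^{-k}$.
\end{proof}

\begin{theorem}\label{thm:general}
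For $1\leq k<n/5$ and $0<x\leq\sqrt{2k}$,
\[\Pr{|\tm-\mu|>\frac{\sigma\,(x+4\rho(5k/n)\sqrt k)}{(1-2k/n)\sqrt n}}\leq2e^{-x^2/2}+2e^{-k}.\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:bernstein}, $|\sum_iB_i|\leq x\sigma\sqrt n+k\tau$ with probability at least $1-2e^{-x^2/2}$. Combine this with Proposition \ref{prop:lin}, and use Cauchy--Schwarz and \eqref{eq:taur} to get
\[5k\tau+r\sqrt{10nk}=\sqrt{nk}\left(\sqrt5\cdot\tau\sqrt{5k/n}+\sqrt{10}\cdot r\right)\leq\sqrt{15}\,\sigma\rho(5k/n)\sqrt{nk}.\qedhere\]
\end{proof}

\begin{remark}
Theorem \ref{thm:general} also contains the master theorem \cite[Theorem 5.1.1]{OOR}. The parameters there satisfy $5k/n\leq\xi_*<1$ and $v\geq(\sqrt2+1)\rho(\xi_*)$. Hence $4\rho(5k/n)\leq2v$ and $x/(1-2k/n)\leq x+((1-\xi_*)^{-3/2}-1)\sqrt{2k}$, which gives the bound stated there.
\end{remark}

\subsection{Proofs of Theorems \ref{thm:sharp} and \ref{thm:multiple}}\label{sub:proofsharp}

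\begin{proof}
If $k\leq n/10$, then $(1-2k/n)^{-1}\leq1+5k/(2n)\leq5/4$. For $0<x\leq\sqrt{2k}$, Theorem \ref{thm:general} then yields
\[\Pr{|\tm-\mu|>\frac{\sigma\,(x+h\sqrt{2k})}{\sqrt n}}\leq4e^{-x^2/2},\qquad h:=\frac{5k}{2n}+\frac{5}{\sqrt2}\,\rho(5k/n).\]
Note that $h\to0$ as $k/n\to0$. Under the moment assumption, $\beta\leq1/9$ implies $k/n\leq\beta/9$, so $k\leq n/10$ and, by \eqref{eq:rhobeta}, $h\leq9\beta$.

In Theorem \ref{thm:sharp} we have $k/n\leq(1+x)^2/n$, so either hypothesis gives $k\leq n/10$ and $h\leq a$. It remains to use $\sqrt{2k}\leq\sqrt2+x$. In Theorem \ref{thm:multiple} we have $h\sqrt{2k}\leq13\beta\sqrt k\leq1$.
\end{proof}

\section{Gaussian approximation}\label{sec:clt}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Normalize so that $\mu=0$ and $\sigma=1$. By symmetry, we need only treat the upper tail. Taking $C$ large makes $\gamma$, and with it $kb\leq\gamma$ and $k/n\leq b^2$, as small as we wish.

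\medskip\noindent\underline{Step 1: the trimmed variance.}
Let $V^2:=(n-2k)^{-1}\sum_{i=k+1}^{n-k}Y_{(i)}^2=\hat\sigma_{n,k}^2+\tm^2$. Take $q:=2-2/p\in(1,2)$. Then $2q\leq p$, so $\|Y_1^2-1\|_q\leq2\kappa^2$. Put
\[s:=2\kappa^2(100n/k)^{1/q}\geq1,\qquad z_i:=(Y_i^2-1)/s.\]
As in \eqref{eq:mean}, both products in \eqref{eq:products} have mean at most $e^{k/20}$. So \eqref{eq:products} fails with probability at most $2e^{-29k/20}\leq e^{-k}$, where we used $k\geq2$.

Suppose \eqref{eq:products} holds. Since $s\geq1$, the condition $|z_i|\leq1$ is equivalent to $|Y_i|\leq\sqrt{1+s}$. By Lemma \ref{lem:det}, at most $k$ points violate it, so every index retained by $T_k(Y)$ satisfies it. Using these indices as the set $I$ in the lemma, we get
\begin{equation}\label{eq:V}
|V^2-1|\leq\frac{ks}{n-2k}=O\left(\kappa^2(k/n)^{1-1/q}\right)=O(b^2).
\end{equation}
In particular $\hat\sigma_{n,k}\leq V\leq1+\gamma$, which proves the last claim of the theorem.

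\medskip\noindent\underline{Step 2: comparison with a bounded sum.}
Take $B_i,\tau,r$ from Proposition \ref{prop:lin}. By \eqref{eq:rhobeta} and \eqref{eq:taur}, $\tau\leq b\sqrt{n/k}$ and $r\leq\sqrt5\,b$. Hence $\sigma_B=1+O(b)$. Let $W:=\sum_iB_i/(\sigma_B\sqrt n)$. Outside an event of probability at most $3e^{-k}$, we have both \eqref{eq:V} and
\begin{equation}\label{eq:W}
(1-2k/n)\sqrt n\;\tm=\sigma_BW+O(b\sqrt k).
\end{equation}
Let $0<x\leq\sqrt{2k}$ and $E:=\{\sqrt n\,\tm>xD\}$. If $D=\hat\sigma_{n,k}$, squaring both sides (as in \cite{Efron}) shows that $E=\{\sqrt n\,\tm>xV/\sqrt{1+x^2/n}\}$. Thus, for either $D$, \eqref{eq:V} and \eqref{eq:W} turn the inequality defining $E$ into $W>x+O(b\sqrt k)$. So there is a deterministic $u=O(b\sqrt k)$ with
\[\Pr{W\geq x+u}-3e^{-k}\leq\Pr{E}\leq\Pr{W\geq x-u}+3e^{-k}.\]

\noindent\underline{Step 3: conclusion.}
Apply Theorem \ref{thm:cramer} with $y=x\pm u$ and $\Delta=2\tau$, for which $\theta=O(k^{3/2}\cdot b/\sqrt k)=O(kb)$. The standard Mills ratio bound $|(\log\Pb)'(y)|\leq1+|y|$ gives $\Pb(x\pm u)=(1+O(kb))\,\Pb(x)$. Therefore
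\[|\Pr{E}-\Pb(x)|\leq O(\gamma)\,\Pb(x)+3e^{-k}\qquad(0<x\leq\sqrt{2k}).\]
For $x>\sqrt{2k}$, monotonicity shows that both $\Pr{E}$ and $\Pb(x)$ are at most $2\Pb(\sqrt{2k})+3e^{-k}\leq4e^{-k}$. Their difference is then at most $4e^{-k}$ as well.
\end{proof}

\section{Contaminated samples}\label{sec:cont}

The proof below starts from a comparison of order statistics also used in \cite[Section 3.3]{OOR}. It then applies Theorem \ref{thm:main} to the data clipped on one side, a device reminiscent of the variational formula for tail averages in \cite{RU}.

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Write $m:=\lfloor\epsilon n\rfloor$, $t:=\lceil\log(4/\alpha)\rceil$ and $Y_i^\epsilon:=X_i^\epsilon-\mu$, so that $k=m+t$. It suffices to prove the bound for fixed $p$ and $q$ with $\nu_p,\nu_q<+\infty$; the infima are then reached along a minimizing sequence, by continuity of probability.

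Let $\tau:=\nu_p\,\epsilon^{-1/p}$ and $Z_i:=\max\{Y_i,-\tau\}$. At least $i+m$ clean points are at most $Y_{(i+m)}$, and at least $i$ of them are left unchanged. Hence $Y^\epsilon_{(i)}\leq Y_{(i+m)}\leq Z_{(i+m)}$ for $i\leq n-m$. Since $Z_i\geq-\tau$,
\[T_k(Y^\epsilon)\leq\sum_{j=t+2m+1}^{n-t}Z_{(j)}\leq T_t(Z)+2m\tau\leq T_t(Z)+2n\,\nu_p\,\epsilon^{1-1/p}.\]
The $Z_i$ are i.i.d.\ with $|Z_i|\leq|Y_i|$, so $\|Z_1-\Ex{Z_1}\|_q\leq2\nu_q$. Also, by H\"older's and Markov's inequalities,
\[0\leq\Ex{Z_1}\leq\Ex{|Y_1|\mathbf 1_{\{|Y_1|>\tau\}}}\leq\nu_p\,\epsilon^{1-1/p}.\]
Apply Theorem \ref{thm:main} to the $Z_i$ with trimming parameter $t\leq2\log(4/\alpha)$. With probability at least $1-2e^{-t}$,
\[T_t(Z)\leq n\,\Ex{Z_1}+2\nu_q\,t\left(\frac{10n}{t}\right)^{1/q}\leq n\,\nu_p\,\epsilon^{1-1/p}+20\,n\,\nu_q\left(\frac{\log(4/\alpha)}{n}\right)^{1-1/q}.\]
Dividing the resulting bound on $T_k(Y^\epsilon)$ by $n-2k$ gives the required upper bound on $\overline{X^\epsilon}_{n,k}-\mu$. The lower bound follows by changing the sign of the data, and the total failure probability is at most $4e^{-t}\leq\alpha$.
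\end{proof}

\end{document}
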